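\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath}

\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\vs}{\vec\sigma}
\newcommand{\ds}{\Delta\sigma}
\newcommand{\hw}{h^{\rm W}}
\newcommand{\sw}{\sigma^{\rm W}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Measuring the fluctuation-dissipation ratio in glassy systems
with a noise that does not grow with time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Field-free measurements of the integrated response have a variance
that grows linearly with the measuring time.  We construct an
estimator whose variance is bounded uniformly in time, for every
system of $N$ Ising spins at temperature $T>0$, however slowly it
relaxes.  It uses zero-field heat-bath updates in a modified order,
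which is equivalent to a finite local field, and it needs no
extrapolation.  For a guaranteed bias below $\eps$ the variance is
$O(\ell(D+\ell))$, with $\ell=\ln[240(D+2)^2/\eps]$.  Here $D$
measures the excess free energy at the waiting time and is $O(N/T)$
for an extensive Hamiltonian.  We also prove that the linear growth
cannot be avoided by any general estimator that only records the
unperturbed history of the probed spin.
\end{abstract}

\maketitle

Spin glasses, supercooled liquids and many hard optimization problems
relax so slowly that they are observed out of equilibrium.  Much of
what is known about their aging comes from simulations \cite{REVIEW}.
Since the interesting behavior develops over many decades, a numerical
method is useful only as long as its noise stays under control at late
times.

A standard probe of aging is the {\em fluctuation-dissipation ratio}
(FDR) $X$ \cite{CUKU}.  It relates the autocorrelation $C$ to the
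response $R$ through $T R(t,s)=X(t,s)\,\partial_s C(t,s)$, it equals
one at equilibrium, and under suitable hypotheses it encodes the
static overlap distribution \cite{FMPP}.  In practice it is read from
the slope of the integrated response
\be
\chi(t,t_w)=T\int_{t_w}^t R(t,s)\,ds
\ee
plotted against $C(t,t_w)$.  One sample of $C$ has variance at most
one, so the difficulty lies in $\chi$.

In this Letter we show that $\chi$ can be measured, with an explicit
and arbitrarily small bias, from a number of runs that does not depend
on $t$, on $t_w$, or on the relaxation time of the sample.

Two kinds of protocol are in use.
\begin{itemize}
\item One applies a small field $h$ after $t_w$ and divides the
  induced magnetization by $h$ \cite{BARRAT}.  The variance is of
  order $1/h^2$, and one does not know in advance how small $h$ has to
  be.
\item One applies no field and correlates the final spin with a weight
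  accumulated along the trajectory.  Chatelain \cite{CHAT} introduced
  this approach, and Ricci-Tersenghi \cite{RT} gave the exact formula
  for the integrated response.
\end{itemize}
Ref.~\cite{RT} identified the chief weakness of the second protocol:
its variance is proportional to $t-t_w$.  The formula of Lippiello,
Corberi and Zannetti \cite{LCZ} reduces the variance by a factor of
about two \cite{CLSZ}.  The growth persists in the versions for
particle systems \cite{BERTHIER,WA} and in recent score-function and
alternative-path estimators \cite{KABA,BURGER}.  Estimators of bounded
variance exist for stationary averages \cite{PSW,BLASSEL,WR}, but they
rely on the system forgetting its initial state, which an aging system
does not do.  To our knowledge, no estimator was known whose error is
bounded independently of both the measuring time and the relaxation
time.

We borrow several ideas.  Violations of the fluctuation-dissipation
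theorem were bounded by the entropy production in Ref.~\cite{CDK}, and
related inequalities for the size of the linear response are given in
Refs.~\cite{APE,KWON,VU}.  That a field can act as a change of clock
is familiar from trap models \cite{SFM}.  We use the sector inequality
of Liskevich and Perelmuter \cite{LP,HKV}, in the way it is used for
elliptic operators with complex coefficients \cite{DO,CD}.  We also
use the Riesz--Boas differentiation formula \cite{BOAS}, which Theis
turned into a randomized estimator for quantum evolutions
\cite{THEIS}.  Our contributions are the time-independent bound
(\ref{growth}) on the response to a complex field, the resulting
guarantee (\ref{main}), and the lower bound (\ref{lower}).

Consider $N$ Ising spins with an arbitrary Hamiltonian $\mc{H}_0$ and
Gibbs measure $\pi\propto e^{-\beta\mc{H}_0}$, where
$\beta=1/T<\infty$.  Let $\hw_i$ be the Weiss field on spin $i$ and
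$\sw_i=\tanh(\beta\hw_i)$.  Time is continuous and counted in sweeps.
Spin $i$ is selected at a rate $r_i(\vs)\ge0$ that does not depend on
$\s_i$, and is then updated by heat bath.  Its flip rate is
\be
w_i(\vs)=r_i(\vs)\,\frac{1-\s_i\sw_i}{2}\;,
\ee
and $\pi w_i$ does not depend on $\s_i$ (detailed balance).  Ordinary
random updating is $r_i=1$; the general case includes facilitated
models.  For the probed site $k$ we take $r_k=1$.

A field $h$ acts on site $k$ from time $t_w$ on.  We set
$\theta=\tanh(\beta h)$ and $f(\theta)=\la O(t)\ra_h$, where $O(\vs)$
is any observable with $|O|\le1$.  We want $\chi=f'(0)$, which for
$O=\s_j$ is the integrated response $\chi_{jk}(t,t_w)$.  The formula
of Ref.~\cite{RT} is
\be
\chi_{jk}=\la\s_j(t)\,\ds_k\ra\;,\qquad
\ds_k=\sum(\s_k-\sw_k)\;,
\label{passive}
\ee
where the sum runs over the updates of spin $k$ between $t_w$ and $t$,
and $\s_k$ is the value just drawn.  Each term has zero mean given the
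past.  The second moment of this estimator is therefore
\be
\int_{t_w}^t\la1-(\sw_k)^2\ra\,ds\equiv a\,(t-t_w)\;,
\label{old}
\ee
with $a\ge\cosh^{-2}(\beta\max|\hw_k|)>0$.

In our method $t-t_w$ is replaced by a thermodynamic quantity.  Let
$P$ be the distribution at time $t_w$, let $\rho=P/\pi$, and write
$\|u\|_p^p=\sum_{\vs}\pi|u|^p$.  We denote by $D$ any number such that
\be
D\;\ge\;\ln\|\rho\|_2^2=\ln\sum_{\vs}\frac{P(\vs)^2}{\pi(\vs)}\;.
\label{D}
\ee
The right-hand side is the R\'enyi version of the excess free energy,
in units of $T$.  It cannot increase with $t_w$, because the
unperturbed evolution of $\rho$ contracts $\|\cdot\|_2$.  After a
quench from a uniformly random configuration, the initial $\rho$ is at
most $e^{\beta(\max\mc{H}_0-\min\mc{H}_0)}$.  Hence
\be
D=\beta\,(\max\mc{H}_0-\min\mc{H}_0)
\label{apriori}
\ee
is valid for every $t_w$.

We begin by trading the field for a change in the order of the
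updates.  By the addition formula for $\tanh$, the field multiplies
$w_k$ by $(1-\theta\s_k)/(1+\theta\sw_k)$ and leaves the other rates
unchanged.  Let $\nabla_iu$ be the change of $u(\vs)$ when spin $i$ is
flipped.  The generator $L_\theta$ of the perturbed dynamics then
satisfies
\be
(1+\theta\s_k)\,L_\theta u=\sum_i g_i\,w_i\,\nabla_iu\;,
\label{gen}
\ee
where
\be
g_k=\frac{1-\theta^2}{1+\theta\sw_k}\;,\qquad
g_i=1+\theta\s_k\quad(i\ne k)\;.
\label{g}
\ee
No $g_i$ depends on the corresponding $\s_i$.  So the right-hand side
of Eq.~(\ref{gen}) generates a dynamics in which spin $i$ is selected
at rate $r_ig_i$ and updated by {\em zero-field} heat bath.  This
dynamics obeys detailed balance with respect to $\pi$.

Let a clock start from $t_w$ and advance at speed $1+\theta\s_k$
during such a run.  Reading times on this clock divides all the rates
out of $\vs$ by $1+\theta\s_k$, which gives $L_\theta$.  The value of
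$O$ when the clock shows $t$ thus has mean exactly $f(\theta)$.  For
$|\theta|\le1/2$, both $g_i$ and the speed lie in $[1/2,3/2]$.  On
average the run then needs at most three times as many updates as an
ordinary one with $r_i=1$.

The main step is to show that $f$ is smooth on a scale that does not
shrink with time.  With $\tau=t-t_w>0$, the expression
\be
f(z)=\sum_{\vs}\pi\,\rho\;e^{\tau L_z}O
\label{fz}
\ee
is analytic for complex $|z|<1$.  Fix $0<y\le3/4$.  The map
$z=\frac12\sin\varphi$ sends the strip $|{\rm Im}\,\varphi|\le y$ onto
the filled ellipse $E_y$ with semi-axes $\frac12\cosh y$ and
$\frac12\sinh y$.  In particular $|z|<0.65$ on $E_y$.

The tangents to $E_y$ from the point $-1$ make an angle $\psi$ with
the real axis, where $\tan\psi=\sinh y/(4-\cosh^2y)^{1/2}$, that is,
$\sin\psi=\sinh y/\sqrt3$.  The function $\psi(y)$ is convex, vanishes
at $0$, and is smaller than $1/2$ at $y=3/4$.  Hence $\psi\le2y/3$.
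For $z\in E_y$ and $b\in[-1,1]$ the point $bz$ is also in $E_y$, so
$\alpha(b)=\arg(1+bz)$ obeys $|\alpha(b)|\le\psi$.  Moreover
$\alpha(b)$ is monotonic in $b$.  It follows that
$\arg g_k=\alpha(1)+\alpha(-1)-\alpha(\sw_k)$ lies between
$\alpha(-1)$ and $\alpha(1)$.  For $\theta=z\in E_y$ we have shown
that
\be
|\arg(1+z\s_k)|\le\frac{2y}3\;,\qquad|\arg g_i|\le\frac{2y}3\;.
\label{phases}
\ee

We work in the norm $\|\cdot\|_p$ with $p=1/\sin^2y>2$, and we set
$\Phi(u)=|u|^{p-2}\bar u$.  For complex numbers $u$ and $u'$, put
$\delta=u'-u$ and $\zeta=u+s\delta$.  Integrating the derivative of
$\Phi$ along this segment gives
\be
\delta\,[\Phi(u')-\Phi(u)]=\frac p2\,|\delta|^2\!\int_0^1\!
|\zeta|^{p-2}\Big[1+\Big(1-\frac2p\Big)
\frac{\bar\zeta\delta}{\zeta\bar\delta}\Big]ds\,.
\label{sector}
\ee
Since $1-2/p=\cos2y$, the last bracket lies on the circle of radius
$\cos2y$ centered at $1$.  The left-hand side therefore belongs to the
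convex sector $|\arg|\le\pi/2-2y$.  This is the inequality of
Ref.~\cite{LP}.

Now take $\lambda\ne0$ with $|\arg\lambda|\le\pi/2+y/3$, any function
$u\not\equiv0$, and $v=(\lambda-L_z)u$.  We multiply this equation by
$\pi(1+z\s_k)\Phi(u)$ and sum over configurations.  Because
$\pi w_ig_i$ does not depend on $\s_i$, we can sum by parts in
Eq.~(\ref{gen}) and get
\be
\lambda\mc{M}+\mc{Q}=\sum_{\vs}\pi\,(1+z\s_k)\,v\,\Phi(u)\;,
\label{test}
\ee
with
\begin{align}
\mc{M}&=\sum_{\vs}\pi\,(1+z\s_k)\,|u|^p\;,\\
\mc{Q}&=\frac12\sum_{\vs,i}\pi w_i\,g_i\,\nabla_iu\,\nabla_i\Phi(u)\;.
\end{align}
By Eqs.~(\ref{phases}) and (\ref{sector}), we have
$|\arg(\lambda\mc{M})|\le\pi/2+y$, while $\mc{Q}$ lies in the sector
$|\arg|\le\pi/2-4y/3$.  The angle between the two terms is at most
$\pi-y/3$, so they cannot cancel:
\be
|\lambda\mc{M}+\mc{Q}|\ge|\lambda\mc{M}|\sin\frac y3
\ge|\lambda|\,(1-|z|)\,\|u\|_p^p\,\sin\frac y3\;.
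\ee
By H\"older's inequality, the right-hand side of Eq.~(\ref{test}) has
modulus at most $(1+|z|)\|v\|_p\|u\|_p^{p-1}$.  Hence $\lambda-L_z$ is
invertible.  Using $|z|<0.65$ and $\sin(y/3)\ge0.32\,y$, we obtain
\be
\|(\lambda-L_z)^{-1}v\|_p\le\frac{15}{y\,|\lambda|}\,\|v\|_p\;.
\label{resolvent}
\ee

To return to real time we write
\be
e^{\tau L_z}O=\frac1{2\pi\ii}\int e^{\lambda\tau}
(\lambda-L_z)^{-1}O\,d\lambda\;.
\ee
The contour consists of the arc $|\lambda|=1/\tau$,
$|\arg\lambda|\le\pi/2+y/3$, and of the two rays that go radially from
its ends to infinity.  By Eq.~(\ref{resolvent}), all the eigenvalues
of $L_z$ lie to its left.  In the variable $x=\tau|\lambda|$ the time
drops out:
\begin{align}
\|e^{\tau L_z}O\|_p&\le\frac{15}y\bigg[
\int_{-\pi}^{\pi}\!e^{\cos\gamma}\frac{d\gamma}{2\pi}
+\int_1^\infty\!e^{-x\sin(y/3)}\frac{dx}{\pi x}\bigg]\nonumber\\
&\le\frac{15}y\Big[1.27+\frac1y\Big]\le\frac{30}{y^2}\;.
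\label{semigroup}
\end{align}
For the conjugate exponent $p'=p/(p-1)$, interpolation of norms gives
$\|\rho\|_{p'}\le\|\rho\|_1^{1-2/p}\|\rho\|_2^{2/p}\le e^{D/p}$.  Also
$1/p\le y^2$.  Applying H\"older's inequality to Eq.~(\ref{fz}), we
find that $F(\varphi)=f(\frac12\sin\varphi)$ satisfies
\be
|F(\varphi)|\le\frac{30}{y^2}\,e^{Dy^2}\qquad\text{for }
|{\rm Im}\,\varphi|\le y\le\frac34\;,
\label{growth}
\ee
whatever the value of $t$.  The function $F$ is $2\pi$-periodic.
Shifting the integration path to ${\rm Im}\,\varphi=\pm y$ shows that
the coefficients of $F=\sum_mF_me^{\ii m\varphi}$ obey
\be
|F_m|\le30\,y^{-2}\,e^{Dy^2-|m|y}\;.
\label{fourier}
\ee

So $F$ is nearly band-limited, and its derivative at the origin can be
recovered from its values at finite distance.  Given a tolerance
$0<\eps\le1$, define
\be
\ell=\ln\frac{240\,(D+2)^2}{\eps}\;,\qquad
n=\Big\lceil2\sqrt{\ell\,(D+2\ell)}\,\Big\rceil\;.
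\label{n}
\ee
One measurement consists of the following steps:
\begin{itemize}
\item age the system in the ordinary way up to $t_w$;
\item draw an odd integer $\nu$, of either sign, with probability
  $4/(\pi\nu)^2$, and set $\theta=\frac12\sin(\pi\nu/2n)$;
\item continue with zero-field updates, using the selection rates
  $r_ig_i$, until the clock shows $t$;
\item record $\hat\chi=2n\,\sin(\pi\nu/2)\,O$.
\end{itemize}
To compute the mean of $\hat\chi$, we use the triangular wave
\be
\Lambda(m)=\frac{8n}{\pi^2}\sum_{\nu=1,3,5,\dots}
\frac{\sin(\pi\nu/2)}{\nu^2}\,\sin\frac{\pi\nu m}{2n}\;.
\ee
It equals $m$ for $|m|\le n$ and has slope $\pm1$, so
$|m-\Lambda(m)|\le2(|m|-n)$ for $|m|>n$.  At fixed $\nu$ the mean of
$O$ is $F(\pi\nu/2n)$.  Averaging over $\nu$ gives
$\la\hat\chi\ra=2\ii\sum_m\Lambda(m)F_m$, while
$\chi=2F'(0)=2\ii\sum_mmF_m$.  From Eq.~(\ref{fourier}) and
$\sum_{l\ge1}le^{-ly}\le y^{-2}$ we get
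\be
|\la\hat\chi\ra-\chi|\le4\!\sum_{|m|>n}\!(|m|-n)|F_m|
\le\frac{240}{y^4}\,e^{Dy^2-ny}.
\ee
We choose $y^2=\ell/(D+2\ell)\le1/2$.  Then $Dy^2\le\ell$,
$ny\ge2\ell$ and $y^{-2}\le D+2$, so the last expression is at most
$240(D+2)^2e^{-\ell}=\eps$.  This proves our main result.  {\em For
every Hamiltonian, every $T>0$, every observable with $|O|\le1$ and
all $t>t_w$,}
\be
|\la\hat\chi\ra-\chi|\le\eps\;,\qquad
\la\hat\chi^2\ra\le4n^2\simeq16\,\ell\,(D+2\ell)\;.
\label{main}
\ee

Equation (\ref{main}) should be compared with Eq.~(\ref{old}).  A
root-mean-square error $\sqrt2\,\eps$ is reached with $4n^2/\eps^2$
runs, at any time.  It also gives $|\chi|\le2n+\eps$.  The variance of
Eq.~(\ref{passive}) is therefore $a(t-t_w)$ up to a bounded term, and
in every finite sample the ratio of the old variance to the new one
diverges at least linearly with $t-t_w$.  Energy barriers do not enter
Eq.~(\ref{main}): the proof uses only the phases of the rates and
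never their size.

The same estimate controls the nonlinear response.  With the above
choice of $y$, Eq.~(\ref{growth}) gives $|F|\le e^{2\ell}\le e^{ny}$
in the strip, and $|F|\le1$ on the real axis.  By Hadamard's
three-lines theorem, $|F|\le e$ for $|{\rm Im}\,\varphi|\le1/n$.  The
ellipse $E_{1/n}$ contains the disk $|z|\le1/2n$, so Cauchy's
inequality gives
\be
|f^{(r)}(0)|\le e\;r!\,(2n)^r\qquad\text{for all }r\ge1\;.
\label{nonlinear}
\ee
It was conjectured in Ref.~\cite{RT} that the linear regime narrows as
the system ages.  For a field on one site of a finite sample,
Eq.~(\ref{nonlinear}) shows that it never closes: the Taylor series is
controlled up to $|\theta|\sim1/n$ at all times.  We make no such
claim for a field acting on all the sites of an infinite system.

Our protocol is not passive.  No field enters the heat-bath
probabilities, but the modified order of the updates, read on the
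clock, is equivalent to a field, typically of size $T/n$.  We now show
that something of this kind is necessary.  Call an estimator {\em
passive and local} if it is a model-independent function of the
following data, taken from independent unperturbed runs: the
configurations at $t_w$ and $t$, and the whole history of spin $k$,
including its update times and its Weiss field.  The estimator may be
biased or nonlinear.  This class contains Eq.~(\ref{passive}), the
formula of Ref.~\cite{LCZ}, and their centered or truncated versions.

Take two spins $k$ and $j$ with $\mc{H}_0=0$, and let $t_w=0$ and
$t\ge2$.  Spin $j$ is slow and is facilitated by spin $k$:
\be
r_k=1\;,\qquad r_j=\frac{1+\kappa\s_k}{t}\;,\qquad|\kappa|\le\frac12\;.
\label{example}
\ee
Initially $\s_j=1$ and $\s_k$ is random, so we may take $D=\ln2$.
Given the history of spin $k$, with time average $\bar\s$, the mean of
$\s_j(t)$ is the probability that $j$ was never selected,
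$\mu_\kappa=e^{-1-\kappa\bar\s}$.

The updates of $k$ cut $[0,t]$ into fractions $l_0,l_1,\dots$, on
which $\s_k$ takes independent signs.  Averaging over these signs in
Eq.~(\ref{passive}) gives
\be
\chi_{jk}=-\frac1e\Big\la\sum_{c\ge1}\sinh(\kappa l_c)
\prod_{c'\ne c}\cosh(\kappa l_{c'})\Big\ra\;.
\ee
Since $\la l_0\ra\le1/t\le1/2$, the response has the sign of $-\kappa$
and modulus at least $|\kappa|/2e$.  For $\eps\le1/8e$, consider the
two models $\pm\kappa$ with $\kappa=4e\eps$.  An estimator with
root-mean-square error at most $\eps$ on both of them finds the sign
of $\chi_{jk}$ with probability at least $3/4$.  The total variation
distance between the two laws of the data must then be at least $1/2$.

The history of $k$ has the same law in the two models.  Bounding the
relative entropy by the chi-square divergence, we see that the
relative entropy per run is at most
\be
\bigg\la\frac{(\mu_\kappa-\mu_{-\kappa})^2}{1-\mu_{-\kappa}^2}\bigg\ra
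\le\frac{4e^{-2}\la\sinh^2\kappa\bar\s\ra}{1-e^{-1}}
\le\kappa^2\la\bar\s^2\ra\le\frac{2\kappa^2}t\,,
\ee
where we used $\la\s_k(s)\s_k(s')\ra=e^{-|s-s'|}$.  By Pinsker's
inequality, the squared distance after $\mc{N}$ runs is at most
$\mc{N}\kappa^2/t$.  This two-point argument \cite{TSYB} yields
\be
\mc{N}\ge\frac t{4\kappa^2}\ge\frac{t}{500\,\eps^2}\;.
\label{lower}
\ee
Thus Eq.~(\ref{passive}), which needs at most $t/\eps^2$ runs, is
optimal in the worst case among passive local estimators, up to a
constant.  On the same models our protocol needs
$O(\eps^{-2}\ln^2\eps^{-1})$ runs for every $t$.

This example also shows that the scale $D^{-1/2}$ is the right one.
Take $K$ copies of the slow spin, so that $D=K\ln2$, and let $O$ be
the sign of $\sum_j\s_j-K/e$.  For $t\to\infty$ in a field, $\bar\s$
tends to $\theta$ in probability, and the slow spins become
independent with mean $e^{-1-\kappa\theta}$.  Letting then
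$K\to\infty$, the central limit theorem gives
\be
f(x/\sqrt K)\to-{\rm erf}\big(\kappa x/\sqrt{2(e^2-1)}\big)\;.
\ee
The response saturates at $\theta\sim D^{-1/2}$.  The range
$1/n\sim(D\ln D)^{-1/2}$ in Eq.~(\ref{nonlinear}) is therefore optimal
up to the logarithm.

We now evaluate the bound for the three models of Ref.~\cite{RT}, with
couplings of unit size and $\eps=10^{-3}$.  No simulations were
performed; the numbers follow from Eqs.~(\ref{apriori}) and (\ref{n}).
For a single response $\chi_{jk}$, as needed in studies of
heterogeneities \cite{MRT}, the new estimator is better once
$a(t-t_w)$ is large compared with $4n^2$.  The site average
$N^{-1}\sum_k\chi_{kk}$ is obtained by drawing $j=k$ at random in each
run, and Eq.~(\ref{main}) holds unchanged.  However,
Eq.~(\ref{passive}) treats all the sites in one run.  When it
self-averages, the crossover for the site average moves to
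$a(t-t_w)\sim4n^2N$.

For the ferromagnet on the square lattice at $T=2$ we can take $D=2N$.
If the sample is to be larger than the domains, whose size grows as
$t^{1/2}$, then $N$ must grow at least as fast as $t$.  In this
coarsening regime our bound brings no gain.

For the 3-spin model with connectivity 4 at $T=0.5$ we can take
$D=16N/3$.  A sample with $N=60$ has $4n^2\simeq1.4\cdot10^5$ at all
times.  For large $N$, both crossover times are at most of order
$N^2\ln N$.  The activated regime of this model is expected to extend
to times exponential in $N$.  At such times Eq.~(\ref{passive}) needs
exponentially many runs, while Eq.~(\ref{main}) needs
$O(N\ln N)$.

For the 3-dimensional Edwards-Anderson model at $T=0.75$ we can take
$D=8N$.  For $L=20$ this gives $4n^2\simeq3.5\cdot10^7$, so the
guaranteed crossover lies far beyond the waiting times $t_w\le10^4$ of
Ref.~\cite{RT}.  The asymptotic comparison is nevertheless favorable
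if one accepts the empirical growth law of the coherence length,
$\xi\sim t^{1/z}$ with $z\simeq6.9\,T_c/T$ \cite{JANUS}.  With $L$ a
fixed multiple of $\xi$ and $t-t_w\sim t$, the gain for the site
average scales as $t^{1-6/z}/\ln t$, roughly $t^{0.4}$ at this
temperature.  This last estimate is only as reliable as the growth
law.

These examples also show the limits of the method.  The quantity $D$
is extensive, so Eq.~(\ref{passive}) remains preferable when
$N\to\infty$ at fixed times.  That formula is also exactly unbiased,
and it covers $T=0$ and sequential updating, which our proof does not.
Whether $D$ can be replaced by the excess free energy of a correlation
volume, in an infinite system, is an open question.

We close with two observations.  First, $n$ depends on neither $O$ nor
$t$.  One run therefore gives a sample of $\chi_{jk}(t,t_w)$ for all
$j$ and all $t$, and every point of a fluctuation-dissipation plot has
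the same error bound.  Second, the argument applies to any finite jump
process with detailed balance, perturbed by a term $-hA$.  To first
order in $h$, detailed balance forces the rate from $\vs$ to $\vs'$ to
be multiplied by $1+\beta h[b(\vs,\vs')-A(\vs)]$, with $b$ symmetric.
After rescaling $h$ we may assume $|A|,|b|\le1$.  Multiplying the
rates by $(1+\theta b)/(1+\theta A)$ gives the same linear response.
The proof of Eq.~(\ref{main}) then goes through with $A$ in place of
$\s_k$ and $1+\theta b$ in place of $g_i$.  This covers Potts models,
lattice gases, and the choice of rates made in Ref.~\cite{LCZ}.

\begin{thebibliography}{99}

\bibitem{REVIEW} J.-P. Bouchaud, L. F. Cugliandolo, J. Kurchan, and
M. M\'ezard, in {\em Spin Glasses and Random Fields}, edited by
A. P. Young (World Scientific, Singapore, 1998).

\bibitem{CUKU} L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett.
{\bf 71}, 173 (1993).

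\bibitem{FMPP} S. Franz, M. M\'ezard, G. Parisi, and L. Peliti, Phys.
Rev. Lett. {\bf 81}, 1758 (1998).

\bibitem{BARRAT} A. Barrat, Phys. Rev. E {\bf 57}, 3629 (1998).

\bibitem{CHAT} C. Chatelain, J. Phys. A {\bf 36}, 10739 (2003).

\bibitem{RT} F. Ricci-Tersenghi, Phys. Rev. E {\bf 68}, 065104(R)
(2003).

\bibitem{LCZ} E. Lippiello, F. Corberi, and M. Zannetti, Phys. Rev. E
{\bf 71}, 036104 (2005).

\bibitem{CLSZ} F. Corberi, E. Lippiello, A. Sarracino, and
M. Zannetti, Phys. Rev. E {\bf 81}, 011124 (2010).

\bibitem{BERTHIER} L. Berthier, Phys. Rev. Lett. {\bf 98}, 220601
(2007).

\bibitem{WA} P. B. Warren and R. J. Allen, Phys. Rev. Lett. {\bf 109},
250601 (2012).

\bibitem{KABA} Y. Kabashima, arXiv:2610.24942.

\bibitem{BURGER} L. Burger, A. Kofler, L. Heinrich, and U. Gerland,
arXiv:2604.02121.

\bibitem{PSW} P. Plech\'a\v{c}, G. Stoltz, and T. Wang, ESAIM Math.
Model. Numer. Anal. {\bf 55}, S593 (2021).

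\bibitem{BLASSEL} N. Blassel {\em et al.}, arXiv:2605.10507.

\bibitem{WR} J. Wang and C.-H. Rhee, arXiv:2606.11487.

\bibitem{CDK} L. F. Cugliandolo, D. S. Dean, and J. Kurchan, Phys.
Rev. Lett. {\bf 79}, 2168 (1997).

\bibitem{APE} T. Aslyamov, K. Ptaszy\'nski, and M. Esposito, Phys.
Rev. Lett. {\bf 134}, 157101 (2025).

\bibitem{KWON} E. Kwon, H.-M. Chun, H. Park, and J. S. Lee, Phys. Rev.
Lett. {\bf 135}, 097101 (2025).

\bibitem{VU} T. Van Vu, V. T. Vo, R. Bao, and K. Saito,
arXiv:2611.26267.

\bibitem{SFM} P. Sollich, S. Fielding, and P. Mayer, J. Phys.:
Condens. Matter {\bf 14}, 1683 (2002).

\bibitem{LP} V. A. Liskevich and M. A. Perelmuter, Proc. Amer. Math.
Soc. {\bf 123}, 1097 (1995).

\bibitem{HKV} M. Haase, P. C. Kunstmann, and H. Vogt,
arXiv:1603.08862.

\bibitem{DO} X. T. Duong and E. M. Ouhabaz, Differential Integral
Equations {\bf 12}, 395 (1999).

\bibitem{CD} A. Carbonaro and O. Dragi\v{c}evi\'c, J. Eur. Math. Soc.
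{\bf 22}, 3175 (2020).

\bibitem{BOAS} R. P. Boas, {\em Entire Functions} (Academic Press, New
York, 1954).

\bibitem{THEIS} D. O. Theis, Quantum {\bf 7}, 1052 (2023);
arXiv:2207.01587.

\bibitem{TSYB} A. B. Tsybakov, {\em Introduction to Nonparametric
Estimation} (Springer, New York, 2009), Chap.~2.

\bibitem{MRT} A. Montanari and F. Ricci-Tersenghi, Phys. Rev. B
{\bf 68}, 224429 (2003).

\bibitem{JANUS} F. Belletti {\em et al.}, Phys. Rev. Lett. {\bf 101},
157201 (2008).

\end{thebibliography}

\end{document}
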